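# Twisted Cohomology at the Cost of the Likelihood Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguity matrices of a family of Euler integrals encode all its integration by parts relations. We give a randomized algorithm that computes these matrices, and the Gauss–Manin connection, in time polynomial in the size of the input and the Euler characteristics of the coordinate fibers. The number of variables does not appear in the exponent. For integrals over the cube, and for Feynman integrals with generic masses, the time is polynomial in the input size and the number of master integrals. The proof rests on a rigidity theorem for stationary phase series. We also evaluate marginal likelihood integrals exactly, in time polynomial in the input size, the sample size and the maximum likelihood degree.

## 1 Introduction

Euler integrals are integrals of products of powers of polynomials. They include Feynman integrals in physics and marginal likelihood integrals in statistics. Let $\Bbbk\subset\mathbb C$ be a finitely generated field. Fix polynomials $f_1,\dots,f_m\in\Bbbk[x_1,\dots,x_n,z]$ with $f_j=x_j$ for $j\le n$, where $z$ is a possibly empty list of parameters. Put $F=f_1\cdots f_m$ and $f^u=f_1^{u_1}\cdots f_m^{u_m}$. For general $z$, the integrand $f^u$ lives on the very affine variety
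$$X=\{x\in\mathbb C^n : F(x,z)\neq0\}.$$
Integrands modulo integration by parts form the *twisted cohomology*
$$H=\Omega^n(X)\,/\,(\mathrm d+\mathrm{dlog}f^u\wedge)\,\Omega^{n-1}(X),$$
taken over $\Bbbk(u,z)$. Its dimension is $\chi=|\chi(X)|$ [1, 19], which we assume to be nonzero. Physicists call $\chi$ the number of *master integrals*. It is also the *maximum likelihood degree*, that is, the number of critical points of $S=\sum_i s_i\log f_i$ for general $s$ [13].

Write $[g]$ for the class of $g\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_n$, and let $\beta$ be a column of monomials representing a basis of $H$. The *contiguity matrices* $C_i$ and the *Gauss–Manin matrices* $G_j$ are defined by
$$[f_i\,\beta]=C_i(u,z)\,[\beta],\qquad [\beta\,\partial_{z_j}\log f^u]=G_j(u,z)\,[\beta].$$
Products of shifted $C_i$ and their inverses reduce any integral of the family to master integrals. The $G_j$ give the differential equations of the master integrals.

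Matsubara-Heo and Telen [19] showed that the critical points of $S$ determine a basis $\beta$, as well as the limit of $C_i$ for large exponents. To find $C_i$ itself they use linear algebra in a ring of difference operators, related to Laporta's algorithm [15]. The linear systems in such methods can be far larger than the answer. For instance, the computation in [19, Example 6.2] does not finish for $\mathcal M_{0,6}$, where $\chi=6$. This raises the question whether the cost of reduction can be bounded by a polynomial in $\chi$ and the size of the input. We show that it can for two large classes of integrals, and we give a topological bound for all others.

Input and output are *straight-line programs*, that is, lists of arithmetic operations. Let $d=\deg F$. The *size* $\sigma$ of the input is the sum of $d$, $m$, the number of variables and parameters, and the length of a program for $f$. We count operations in $\Bbbk$. Our algorithms draw random integers with polynomially many bits, and they are correct with probability at least $0.99$. All implied constants are absolute.

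**Theorem 1.1.** *Suppose that one of the following holds.*

* **(A)** *For each $j\le n$, some $x_j-c_j$ with $c_j\in\Bbbk^*$ divides $F$.*
* **(B)** *We have $f_m=g_0+g_1\,(z_0+z_1x_1+\dots+z_nx_n)$, where $g_1$ is a product of powers of $f_1,\dots,f_{m-1}$, and the parameters $z_0,\dots,z_n$ do not occur in $g_0,f_1,\dots,f_{m-1}$.*

*Then a monomial basis of $H$, and a program for all matrices $C_i$ and $G_j$, can be computed with $(\sigma\chi)^{O(1)}$ operations.*

Condition (A) covers string integrals on the spaces $\mathcal M_{0,n}$, and all Euler integrals over the cube against Beta densities. Condition (B) covers every Feynman graph with generic masses (Corollary 6.2). Each matrix has $\chi^2$ entries, so a polynomial dependence on $\chi$ cannot be avoided.

For $I\subset\{1,\dots,n\}$, let $X_I$ be the fiber of $X$ obtained by giving general values to the variables $x_j$ with $j\notin I$. Put $\chi_I=|\chi(X_I)|$ and $\mu=\max_I\chi_I$. Either of (A) and (B) forces $\mu=\chi$ (Proposition 2.2). Hence Theorem 1.1 is a special case of the next result.

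**Theorem 1.2.** *For arbitrary $f$, a monomial basis of $H$, and a program for all matrices $C_i$ and $G_j$, can be computed with $(\sigma\mu)^{O(1)}$ operations.*

No smoothness or nondegeneracy is required of the hypersurfaces $f_i=0$. We use the degeneration parameter $\delta$ of [19], and recover the matrices from their expansions at $\delta=0$. This needs the stationary phase series to a high order $N$. The usual formula for its $N$-th term involves at least $\binom{n+2N}{n}$ derivatives. We avoid it.

**Theorem 1.3.** *For any $\alpha\in\Bbbk^m$, the first $N$ terms of the stationary phase series of $\int f^{\alpha+s/\delta}\,\mathrm dx$ at the critical points of $S$ can be computed, as a program in $(s,z)$, with $(\sigma\mu N)^{O(1)}$ operations.*

The main ingredient is a rigidity statement, Theorem 3.1. Differentiate the stationary phase series with respect to parameters, and take combinations with coefficients polynomial in $1/\delta$. Every series obtained in this way is determined by its terms of degree at most zero in $\delta$. This lets us recover the dependence of an integral on its parameters from data at one parameter value. We can then integrate one variable at a time, without ever storing a function of many variables.

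Integration by parts has been studied extensively as an algorithmic problem; see [5] for references. For rational integrands, Bostan, Lairez and Salvy [3] obtained the bound $d^{O(n)}$. This matches the size of the output for dense generic polynomials, but it can be exponentially larger than $\chi$. The recursive method for intersection numbers [10] passes through the same fibers as we do, but carries rational functions of all remaining variables. Mizera and Pokraka [20], and recently Brunello, Chestnov and Page [6], reconstruct differential equations from expansions at critical points. They treat systems for which the first orders suffice. Our last step uses their idea. To our knowledge, no bound polynomial in $n$ and in Euler characteristics was known.

Several further ideas are borrowed. The alternation of lifting and intersection is that of the Kronecker solver for polynomial systems [11]. Solving for a series from its polar part is how one constructs Baker–Akhiezer functions [23] and primitive forms of isolated singularities [17]. The vector bundle in Section 3 is a logarithmic analog of the Kontsevich bundles in [7]. Related filtrations are used in [4] to select master integrals.

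Our results concern generic exponents $u$. The polynomials in our bounds have large degree, and we have not implemented the algorithm. Outside (A) and (B), the number $\mu$ can be much larger than $\chi$ (Example 6.1). We do not know whether a bound polynomial in the size of the input and output holds for every $X$.

Section 2 compares Euler characteristics of fibers and bounds the degrees of likelihood curves. Section 3 proves the rigidity theorem. Section 4 presents the algorithm and proves Theorem 1.3. Section 5 proves Theorems 1.1 and 1.2. Section 6 contains the applications to physics and statistics.

## 2 Euler characteristics of fibers

For a smooth very affine variety $Y$, put $e(Y)=(-1)^{\dim Y}\chi(Y)$, and put $e(\emptyset)=0$. By Huh's theorem [13, Theorem 1], a likelihood function on $Y$ with general exponents has exactly $e(Y)$ critical points, all nondegenerate. In particular $e(Y)\ge0$. Nondegenerate critical points survive small deformations. Hence, in a family of hypersurface complements in a torus, the value of $e$ on any fiber is at most its general value. We refer to this as *semicontinuity*.

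**Lemma 2.1.** *Let $j\notin I$, and let $\eta(a)$ be the value of $e$ on the fiber $x_j=a$ of $X_{I\cup j}$. Then $0\le\eta(a)\le\chi_I$ and*
$$\chi_{I\cup j}=\sum_{a\in\mathbb C^*}\big(\chi_I-\eta(a)\big).$$

*Proof.* The inequality is semicontinuity. Outside finitely many points, $x_j:X_{I\cup j}\to\mathbb C^*$ is a topological fibration with fiber $X_I$. The formula follows from the additivity of the Euler characteristic and $\chi(\mathbb C^*)=0$. ∎

**Proposition 2.2.** *All $\chi_I$ are nonzero. If* (A) *or* (B) *holds, then $\mu=\chi$.*

*Proof.* By Lemma 2.1, $\chi_I=0$ implies $\chi_{I\cup j}=0$, and eventually $\chi=0$. This gives the first claim. For the second, it suffices to show $\chi_I\le\chi_{I\cup j}$. Under (A) we have $\eta(c_j)=0$, and Lemma 2.1 gives the inequality.

Assume (B). Give general values to the variables outside $I\cup j$. Let $Y_a$ be the complement of $f_1\cdots f_{m-1}=0$ in the fiber $x_j=a$. The function $\phi=g_0/g_1+\sum_{i\in I}z_ix_i$ is regular on $Y_a$. Consider the constructible function
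$$\eta(a,c)=e\big(Y_a\setminus\{\phi=c\}\big)\qquad\text{on }\mathbb C^*\times\mathbb C .$$
Its general value is $\chi_I$. Apart from finitely many points, it differs from $\chi_I$ only on finitely many irreducible curves $Z$. On such a curve its general value is $\chi_I-m_Z$, and $m_Z>0$ by semicontinuity.

The fibers of $X_{I\cup j}$ correspond to the points of the line $c=-z_ja-z_0-\text{const}$. This line is general, because $\eta$ does not depend on $z_0$ or $z_j$. Lemma 2.1 gives $\chi_{I\cup j}=\sum_Z m_Z\deg Z$.

Now fix a general $a$. The set $\{(x,c)\in Y_a\times\mathbb C:\phi(x)\ne c\}$ is isomorphic to $Y_a\times\mathbb C^*$, so its Euler characteristic is zero. Projecting it to the $c$-line gives $\chi_I=\sum_Zm_Z\deg_cZ$. Since $\deg_cZ\le\deg Z$, we are done. ∎

The *likelihood quotient* is $A=\mathcal O(X)/(\partial_1S,\dots,\partial_nS)$, taken over $\Bbbk(s,z)$. The equations $\partial_jS=0$ can be solved for $s_1,\dots,s_n$. Hence $A$ is a field, of degree $\chi$ over $\Bbbk(s,z)$.

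Consider a line in $s$-space that passes through a general point. The critical points over the general points of this line form a *likelihood curve*. The *degree* of a rational function on a curve is its number of poles on the normalized completion, counted with multiplicity. Let $b_i$ be the value of $e$ on a general fiber of $f_i:X\to\mathbb C^*$.

**Lemma 2.3.** *The function $f_i$ has degree at most $b_i$ on every likelihood curve. We have $b_j\le\mu$ for $j\le n$, and $b_i\le dn\mu$ for all $i$.*

*Proof.* Let $P(s,c)$ be the characteristic polynomial of $f_i\in A$, scaled so that its coefficients are coprime polynomials in $s$. It is homogeneous in $s$, since scaling $s$ does not move the critical points. As $A$ is a field, the hypersurface $P=0$ is the closure of the set of points $(s,f_i(x))$ with $x$ critical for $s$.

Counting the solutions of $f_i=c$ for general $c$ shows that $f_i$ has degree at most $\deg_sP$ on a likelihood curve. Over a general line in the coordinate direction $e_i$, the degree equals $\deg_{s_i}P$. In that case $s_i$ acts as a Lagrange multiplier, so the solutions are the critical points on the fiber $f_i=c$. Therefore $\deg_{s_i}P=b_i$.

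We claim that $P(e_i,0)\neq0$, which gives $\deg_sP=\deg_{s_i}P$. Choose a compactification $\bar X$ with simple normal crossing boundary, on which $f_i$ is a morphism to $\mathbb P^1$. If $P(e_i,0)=0$, there is a sequence of critical points with $s\to e_i$ and $f_i(x)\to0$. At a limit point in $\bar X$, both $f_i$ and the logarithmic form $\mathrm{dlog}f_i$ vanish. But this point lies on a component of the zero divisor of $f_i$, along which $\mathrm{dlog}f_i$ has nonzero residue. This is a contradiction.

For $j\le n$, the number $b_j$ is one of the $\chi_I$. So each $x_j$ has degree at most $\mu$ on the likelihood curve in direction $e_i$. The degree $b_i$ of the polynomial $f_i$ on that curve is then at most $dn\mu$. ∎

The lemma also applies to each $X_I$, with the fixed variables counted as parameters.

## 3 Stationary phase and rigidity

### 3.1 Formal integrals

Write $X_k$ and $\chi_k$ for $X_I$ and $\chi_I$ with $I=\{1,\dots,k\}$. The parameters of $X_k$ are $y=(x_{k+1},\dots,x_n,z)$. Put $K_k=\Bbbk(s,y)$. The likelihood quotient $A_k$ of $X_k$ is an extension of $K_k$ of degree $\chi_k$. It is generated by the coordinates of a critical point $x^*$. Let $h_k\in A_k^*$ be the Hessian determinant of $S$ in $x_1,\dots,x_k$ at $x^*$.

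Solving for $s_1,\dots,s_k$ identifies $A_k$ with $\Bbbk(x,z,s_{k+1},\dots,s_m)$. The critical point of $X_{k+1}$ is obtained by solving one more equation for $s_{k+1}$. This has the following consequence.

> $(*)$ A nonzero element of $A_k$ that does not involve $s_{k+1}$ is finite and nonzero at the critical point of $X_{k+1}$.

Fix $\alpha\in\Bbbk^m$, and set $\lambda=1/\delta$ and $u=\alpha+\lambda s$. Let $(H^{ij})$ be the inverse Hessian matrix at $x^*$. Let $S_3$ consist of the terms of order at least three in the Taylor series of $S$ at $x^*$. For a power series $g$ at $x^*$, define
$$\mathcal I(g)=\exp\Big(-\frac\delta2\sum_{i,j\le k}H^{ij}\partial_i\partial_j\Big)\big(g\,e^{\lambda S_3}\big)\Big|_{x^*}\ \in A_k[[\delta]].\tag{1}$$
For $g\in\mathcal O(X_k)[\lambda]$ we put
$$\langle g\rangle_k=\mathcal I\big(g\,f^\alpha/f^\alpha(x^*)\big)\in A_k((\delta)),\qquad E=f^u(x^*)\,h_k^{-1/2}.$$
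Then $(-2\pi\delta)^{k/2}E\,\langle g\rangle_k$ is the stationary phase series of $\int gf^u\,\mathrm dx_1\cdots\mathrm dx_k$. We only use $E$ through its logarithmic derivatives, which lie in $A_k+\lambda A_k$. They define commuting operators $\nabla_i=\partial_{y_i}+\partial_{y_i}\log E$ on $A_k((\delta))$.

The following rules are standard [12, §7.7]. They are identities between universal expressions in Taylor coefficients, so they hold over our fields.

* **(R1)** We have $\langle g\rangle_k=g(x^*)+O(\delta)$ for $g\in\mathcal O(X_k)$. The map $\langle\cdot\rangle_k$ vanishes on the image of $\mathrm d+\mathrm{dlog}f^u\wedge$.
* **(R2)** We may differentiate under the integral sign: $\nabla_i\langle g\rangle_k=\langle f^{-u}\partial_{y_i}(gf^u)\rangle_k$.
* **(R3)** We may integrate in stages. Let $\Gamma\subset X_{k+1}$ be the curve traced by $x^*$ as $x_{k+1}$ varies, and let $\rho=f^\alpha h_k^{-1/2}$ on $\Gamma$. Normalize $\rho$ to be $1$ at the critical point of $X_{k+1}$, which is possible by $(*)$. Then $\langle g\rangle_{k+1}=\mathcal I_\Gamma(\rho\,\langle g\rangle_k)$, where $\mathcal I_\Gamma$ is (1) for the phase $S|_\Gamma$ in the single variable $x_{k+1}$.

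For a multi-index $J$ in the parameters $y$, define
$$w_J=\nabla^J\langle1\rangle_k=\langle f^{-u}\partial_y^Jf^u\rangle_k,\qquad U_k=\sum_JK_k[\lambda]\,w_J\ \subset A_k((\delta)).$$
The *order* of a nonzero Laurent series is the largest power of $\lambda$ that occurs in it. Its *polar part* consists of the terms $\lambda^j$ with $j\ge0$, including the constant term. The series $w_J$ has order at most $|J|$.

The coefficient of $\delta^j$ in (1) involves at most $3j$ factors $H^{il}$, and derivatives of total order at most $6j$. An $r$-th derivative of $S$ is a polynomial of degree $O(rd)$ divided by $F^r$. This gives a degree bound.

> $(**)$ The coefficient of $\delta^j$ in $w_J$ is a quotient of polynomials in $(x^*,y,s)$ of degree $O(nd(j+|J|+1))$. The denominator vanishes only where $F$ or $h_k$ does.

**Theorem 3.1 (Rigidity).** *Every nonzero element of $U_k$ has a nonzero polar part.*

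**Example 3.2.** Let $f=(x_1,x_2,1-x_1,1-x_2,x_2-x_1)$, so that $X=\mathcal M_{0,5}$, and let $k=1$. The integral over $x_1$ is a Gauss hypergeometric function of $x_2$. Its differential equation shows that $w_0$ and $w_1$ generate $U_1$. Their leading coefficients $1$ and $\partial_2S$ are independent over $K_1$, and the theorem follows in this case.

The theorem fails for the larger module of all series $\langle g\rangle$. For $f=(x,1-x)$ and $\alpha=0$, we have
$$\langle s_1-(s_1+s_2)x\rangle=\frac{s_1-s_2}{\lambda(s_1+s_2)+2}\,\langle1\rangle ,$$
which is nonzero and has no polar part.

### 3.2 A vector bundle on the line

For $k=0$ we have $U_0=K_0[\lambda]$, and there is nothing to prove. Let $k\ge1$. Choose a smooth projective compactification $\bar X$ of $X_k$ over $K_k$, with simple normal crossing boundary $D=\sum D_j$, on which all $f_i$ are morphisms to $\mathbb P^1$. Since $f$ embeds $X_k$ as a closed subvariety of a torus, some $f_i$ has nonzero order along each $D_j$.

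We use a vanishing theorem of Esnault and Viehweg [8, §§3, 4, 6]. Let $Y$ be smooth and projective, and let $D=\sum D_j$ be a simple normal crossing divisor with affine complement. If $L$ is a line bundle with $L^{-r}\simeq\mathcal O(\sum a_jD_j)$ and $0<a_j<r$ for all $j$, then
$$H^q\big(Y,\Omega^p(\log D)\otimes L\big)=0\qquad\text{for }p+q\ne\dim Y.\tag2$$

For $\gamma\in\mathbb Q^m$, consider the sheaf of rational functions $L=\mathcal O(\lfloor\operatorname{div}f^\gamma\rfloor)$ on $\bar X$. We call $L$ *admissible* if no $\operatorname{ord}_{D_j}f^\gamma$ is an integer. A multiple of $\operatorname{div}f^\gamma$ is principal, so an admissible $L$ satisfies (2). If $L$ is admissible, then so is $f^aL$ for every $a\in\mathbb Z^m$. Note that $\gamma$ is unrelated to the exponents $u$.

**Lemma 3.3.** *There is an admissible $L$ such that $\mathrm dx_1\wedge\dots\wedge\mathrm dx_k$ is a global section of $\Omega^k(\log D)\otimes L$.*

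*Proof.* Multiplication by $x_1\cdots x_k$ preserves admissibility, so we may consider $\theta=\mathrm{dlog}\,x_1\wedge\dots\wedge\mathrm{dlog}\,x_k$ instead. Let $a_j\ge0$ be its order along $D_j$ as a logarithmic form. It suffices to find $\gamma$ with
$$a_j+\operatorname{ord}_{D_j}f^\gamma>0\quad\text{for all }j.\tag3$$
Indeed, a small perturbation of $\gamma$ preserves (3) and makes $L$ admissible, and then $a_j+\lfloor\operatorname{ord}_{D_j}f^\gamma\rfloor\ge0$.

The Newton polytope of $F$ in $x_1,\dots,x_k$ has dimension $k$. Otherwise $X_k$ would be invariant under a subtorus of positive dimension, and $\chi_k$ would be zero. Let $c$ be a rational interior point, and take $f^\gamma=(x^c/F)^\varepsilon$ for a small rational $\varepsilon>0$. Then (3) holds whenever $a_j>0$.

Suppose $a_j=0$. After a monomial change of coordinates, $x_2,\dots,x_k$ have order zero along $D_j$. The residue of $\theta$ is $\operatorname{ord}_{D_j}(x_1)\,\mathrm{dlog}\,x_2\wedge\dots\wedge\mathrm{dlog}\,x_k$, and it is nonzero. Thus $\operatorname{ord}_{D_j}x_1\neq0$, and $x_2,\dots,x_k$ are algebraically independent on $D_j$. It follows that $\operatorname{ord}_{D_j}F$ is the least order of a monomial of $F$. As $c$ is an interior point, this is less than $\operatorname{ord}_{D_j}x^c$. Hence (3) holds again. ∎

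Let $M=\mathcal O(\Delta)$ for any divisor $\Delta$ supported on $D$, and let $\mathbb P^1$ have coordinate $\lambda$. On $\bar X\times\mathbb P^1$, consider the complex with terms
$$\big(\Omega^p(\log D)\otimes M\big)\boxtimes\mathcal O\big((p-k)\cdot\infty\big),\qquad p=0,\dots,k,$$
and differential $\mathrm d+\mathrm{dlog}f^{\alpha}\wedge+\lambda\,\mathrm dS\wedge$. Let $\mathcal H^j(M)$ be its $j$-th direct image on $\mathbb P^1$. There is a spectral sequence
$$E_1^{p,q}=H^q\big(\bar X,\Omega^p(\log D)\otimes M\big)\otimes\mathcal O(p-k)\ \Longrightarrow\ \mathcal H^{p+q}(M).\tag4$$

The fiber of our complex at $\lambda=\infty$ is the Koszul complex of $\mathrm dS$. This form has nonzero residue along each $D_j$. So its zeros lie in $X_k$, where they are nondegenerate. The hypercohomology of the fiber is therefore $A_k$, in degree $k$. By base change, in a neighborhood of $\infty$ the sheaves $\mathcal H^j(M)$ vanish for $j\ne k$, and $\mathcal H^k(M)$ is locally free with fiber $A_k$.

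Restrict a class to $X_k$ and apply $\langle\cdot\rangle_k$. By (R1), this maps the stalk of $\mathcal H^k(M)$ at $\infty$ to $A_k[[\delta]]$, and modulo $\delta$ it is the identification just made. Hence it is an isomorphism on completions. In particular, the order of the series of a rational section equals the order of its pole at $\infty$. We define
$$W(M)=\text{image of }H^0\big(\mathbb P^1\setminus\infty,\ \mathcal H^k(M)\big)\text{ in }A_k((\delta)).$$

Call a list of nonzero series $v_i$ *reduced* if their leading coefficients are linearly independent over $K_k$. A reduced list has at most $\chi_k$ elements. For polynomials $c_i\in K_k[\lambda]$, it satisfies
$$\operatorname{ord}\sum_ic_iv_i=\max_i\,(\deg c_i+\operatorname{ord}v_i).\tag5$$

**Proposition 3.4.** *Let $L$ be admissible. The $K_k[\lambda]$-module $W(L)$ has a reduced basis of $\chi_k$ elements, all of order at least zero. It is stable under the operators $\nabla_i$.*

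*Proof.* By (2) and (4), $\mathcal H^k(L)$ is an iterated extension of line bundles $\mathcal O(-q)$ with $q\ge0$. So it is a vector bundle, and its twist by $\mathcal O(-1)$ has no global sections. By Grothendieck's splitting theorem, it is a direct sum $\bigoplus\mathcal O(-q_i)$ with all $q_i\ge0$. A generator of the $i$-th summand over the affine line has a pole of order $q_i$ at $\infty$. The leading coefficients of these generators form a basis of the fiber $A_k$. This proves the first claim.

Spread $(\bar X,D)$ out to a relative normal crossing pair over an open set of parameters. The operator $\mathrm d+\mathrm{dlog}f^u$, taken in both $x$ and $y$, is an integrable logarithmic connection on $L$. Filtering its de Rham complex by forms from the base gives the Gauss–Manin connection on the relative hypercohomology, as in [14]. This construction is polynomial in $\lambda$ and commutes with restriction to $X_k$. There it is differentiation under the integral sign, which corresponds to $\nabla_i$ by (R2). ∎

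*Proof of Theorem 3.1.* Take $L$ from Lemma 3.3. Then $\langle1\rangle_k\in W(L)$, so $U_k\subset W(L)$ by Proposition 3.4. By (5), every nonzero element of $W(L)$ has order at least zero. ∎

The same bundles control the denominators that appear when exponents are shifted. We need this only for $k=n$.

**Proposition 3.5.** *Let $k=n$, and let $L$ be admissible. There is a nonzero $q\in K_n[\lambda]$ of degree at most $b_i$ such that $q\,W(f_iL)\subset W(L)$.*

*Proof.* We may assume that $f_i$ is not constant on $X$. Put $M=L(f_i^*\infty)$. It contains both $L$ and $f_iL$. We show that $W(M)/W(L)$ has dimension at most $b_i$ over $K_n$. The characteristic polynomial of $\lambda$ on this quotient then serves as $q$.

Let $Y$ be a general fiber of $f_i:\bar X\to\mathbb P^1$. It is smooth and transverse to $D$, it has trivial normal bundle, and $M\simeq L(Y)$. Write $\Omega^p$ and $\Omega_Y^p$ for the logarithmic $p$-forms on $\bar X$ and on $Y$. We have exact sequences
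$$0\to\Omega^p\otimes L\to\Omega^p\otimes L(Y)\to\Omega^p|_Y\otimes L\to0,$$
$$0\to\Omega_Y^{p-1}\otimes L\to\Omega^p|_Y\otimes L\to\Omega_Y^p\otimes L\to0.$$
The vanishing (2) holds on $\bar X$ and on $Y$. Hence $H^q(\Omega^p\otimes M)=0$ unless $p+q$ is $n-1$ or $n$. By (4), only $\mathcal H^{n-1}(M)$ and $\mathcal H^n(M)$ can be nonzero. The first is an iterated extension of subsheaves of vector bundles, and it vanishes near $\infty$. So it is zero.

Let $\tau_p$ be the Euler characteristic of the sheaf $\Omega^p_Y\otimes L$. Taking degrees in (4), we find
$$\deg\mathcal H^n(M)-\deg\mathcal H^n(L)=\sum_p(-1)^{n+p}(p-n)(\tau_{p-1}+\tau_p)=(-1)^{n-1}\sum_p(-1)^p\tau_p .$$
As $L$ is admissible, the last sum is the Euler characteristic of a rank one local system on $Y\setminus D$. So the difference equals $b_i$. The map $\mathcal H^n(L)\to\mathcal H^n(M)$ is an isomorphism near $\infty$, and its source is a vector bundle. It is therefore injective, with cokernel of length $b_i$. ∎

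## 4 Lifting and integration

We first count arithmetic operations and zero tests in $K_0=\Bbbk(s,x,z)$, which contains all $K_k$. Elements of $K_0$ are treated as numbers: the algorithm cannot differentiate them or substitute into them. At the end, the variables are replaced by random integers. A quantity is *polynomial* if it is bounded by $(\sigma\mu)^{O(1)}$, and *polynomial in $N$* if it is bounded by $(\sigma\mu N)^{O(1)}$. We assume that $\mu$ is given, and remove this assumption in Remark 5.2.

### 4.1 Likelihood curves

We represent $A_k$ by the minimal polynomial of a primitive element $\xi$, together with expressions for the coordinates of $x^*$ in terms of $\xi$. We take $\xi$ to be an integer linear form in those coordinates.

For $k<n$ we have $y_1=x_{k+1}$ and $K_k=K_{k+1}(y_1)$. The field $A_k$ is the function field of the curve $\Gamma$ from (R3) over $K_{k+1}$. Each element of $A_k$ has a unique expression $\sum_{i<\chi_k}r_i(y_1)\,\xi^i$. We say that it is *known on $\Gamma$* if we have the coefficients in $K_{k+1}$ of the $r_i$, written as reduced fractions with monic denominators.

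The equations of $\Gamma$ do not involve $s_{k+1}$. They define the likelihood curve of $X_{k+1}$ in direction $e_{k+1}$. By Lemma 2.3, all coordinates have degree at most $\mu$ on $\Gamma$.

The next lemma collects the classical part of the algorithm, following [11]. We write $\|J\|=\prod_i(J_i+1)$ for the number of multi-indices $J'\le J$.

**Lemma 4.1.** *Suppose that $A_k$ is given, with $k<n$ in* (b) *and* (c).

**(a)** *The coefficients of $t^{J'}$, $J'\le J$, in the Taylor series $x^*(y+t)$ and $E(y)/E(y+t)$ can be computed at a cost polynomial in $\|J\|$.*

**(b)** *An element of $A_k$ of degree at most $r$ on $\Gamma$ can be made known on $\Gamma$ from its first $2(r+n\mu^2)+1$ Taylor coefficients in $y_1$, at a cost polynomial in $r$.*

**(c)** *The field $A_{k+1}$ can be computed at polynomial cost. If an element as in* (b) *does not involve $s_{k+1}$, then $N$ terms of its Taylor series at the critical point of $X_{k+1}$ can be computed at a cost polynomial in $r$ and $N$.*

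*Proof.* For (a), apply Newton iteration to $\partial_1S=\dots=\partial_kS=0$ in the ring $A_k[t]/(t_i^{J_i+1})$. Then take truncated logarithms and exponentials.

For (b), call the element $\phi$. For $i<\chi_k$, the trace of $\phi\,\xi^i$ is a rational function of $y_1$ of degree at most $r+n\mu^2$. Padé approximation recovers it. The traces of the powers of $\xi$ are found in the same way. Solving a linear system gives the $r_i$.

For (c), use (a) and (b) to obtain the equation of $\Gamma$ in the $(y_1,\xi)$-plane, and to make the coordinates and $\partial_{k+1}S$ known on $\Gamma$. Imposing $\partial_{k+1}S=0$ gives two equations in two unknowns, of polynomial degree. We discard the solutions at which a denominator of the parametrization or the discriminant of $\xi$ vanishes. By $(*)$, no critical point is lost. Resultants solve this system at polynomial cost. A primitive element is found among the forms $\sum_ic^ix_i$ with $1\le c\le n\mu^2+1$. Finally, expand $\Gamma$ at the new point by Newton iteration and substitute. All denominators are nonzero by $(*)$. ∎

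### 4.2 Generators

We say that $U_k$ is *known to precision $N$* if we have $A_k$ and a reduced basis of $U_k$ modulo $\delta^N$.

A finite list in $U_k$ can be made reduced by the usual procedure for polynomial matrices [21]. Suppose the leading coefficients satisfy a linear relation. Take an element of largest order in the relation, and subtract monomial multiples of the others to lower its order. If the result has no polar part, it is zero by Theorem 3.1, and we discard it. For $r$ elements of order at most $o$, there are at most $r(o+1)$ steps. Each step loses at most $o$ orders of precision. By (5), division by a reduced list then decides membership in the module it generates.

Sort the multi-indices by degree and then lexicographically. Call $J$ *essential* if $w_J$ is not in the $K_k[\lambda]$-span $V_J$ of the earlier $w_{J'}$. The $w_J$ with essential $J$ generate $U_k$.

**Lemma 4.2.** *If $J$ is essential, then so is every $J'\le J$. There are at most $\chi_k^2$ essential indices.*

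*Proof.* We have $\nabla_iV_J\subset V_{J+e_i}$. Hence $w_J\in V_J$ implies $w_{J+e_i}\in V_{J+e_i}$, which is the first claim. The same argument over $K_k(\lambda)$ applies to the indices at which the rank of the span increases. There are at most $\chi_k$ of these, so each has $|J|<\chi_k$.

For a finitely generated submodule $V\subset U_k$ of rank $r$, let $o(V)\ge0$ be the sum of the orders in a reduced basis. By (5), for large $N$ its elements of order at most $N$ form a space of dimension $r(N+1)-o(V)$. Thus $o(V)$ is well defined, and it drops when $V$ grows without changing its rank. When adjoining $w_J$ increases the rank, the reduction procedure shows that $o(V)$ increases by at most $|J|\le\chi_k-1$. The number of essential indices is therefore at most $\chi_k+\chi_k(\chi_k-1)$. ∎

### 4.3 From a point to a curve

The next lemma computes derivatives in the parameters without differentiating.

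**Lemma 4.3.** *Suppose that $U_k$ is known to precision $N>|J|$. Then $w_J$ can be computed modulo $\delta^{N-|J|}$, at a cost polynomial in $N$ and $\|J\|$.*

*Proof.* Write $E(y)/E(y+t)=\sum\epsilon_Jt^J$. Here $\epsilon_0=1$, and $\epsilon_J\in A_k[\lambda]$ has degree at most $|J|$. These coefficients are given by Lemma 4.1(a). Since $Ew_J=\partial_y^J(E\langle1\rangle_k)$, the Leibniz rule gives
$$\sum_{J'\le J}\epsilon_{J-J'}\,\frac{w_{J'}}{J'!}=\frac{\partial_y^J\langle1\rangle_k}{J!}.\tag6$$
Now $\langle1\rangle_k=1+O(\delta)$. So the polar part of the right side is $1$ for $J=0$, and zero otherwise. By induction we know $w_{J'}$ modulo $\delta^{N-|J'|}$ for all $J'\le J$ other than $J$. Thus (6) gives the polar part of $w_J$.

By Theorem 3.1, $w_J$ is the only element of $U_k$ with this polar part. Division by the reduced basis gives $w_J=\sum c_iv_i$, and $\deg c_i\le|J|$ by (5). This determines $w_J$ modulo $\delta^{N-|J|}$. ∎

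Together with Lemma 4.1(b), this already makes the coefficients of $w_J$ known on $\Gamma$. However, the number of Taylor terms needed for the coefficient of $\delta^j$ grows linearly with $j$. Each integration would divide the precision by a factor, and the total cost would be exponential in $n$. We avoid this by using only the first coefficients to find a differential equation.

**Lemma 4.4.** *There is a polynomial quantity $\Lambda_0$ with the following property. Suppose that $U_k$ is known to precision $N>\Lambda_0$. Let $J$ be a multi-index in $y_2,y_3,\dots$ with $\|J\|\le2\mu^2$. Then all coefficients of $\phi=w_{(0,J)}$ below $\delta^{N-\Lambda_0}$ can be made known on $\Gamma$, at a cost polynomial in $N$.*

*Proof.* For a shift by $t$ in the direction $y_1$, Taylor's formula reads
$$w_{(l,J)}(y+te_1)=\frac{E(y)}{E(y+te_1)}\sum_{i\ge0}w_{(l+i,J)}\frac{t^i}{i!}.\tag7$$
By Lemma 4.3, we obtain the first $T$ coefficients in $t$ modulo $\delta^{N-T-l-|J|}$.

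*Step 1: find an equation.* Put $R=\chi_k(\chi_k+|J|)$. Consider the series $\lambda^iw_{(l,J)}$ with $0\le i\le R$ and $0\le l\le\chi_k$. Their polar parts lie in a $K_k$-vector space of dimension $\chi_k(R+\chi_k+|J|+1)$. This is one less than their number $(R+1)(\chi_k+1)$. So the polar parts satisfy a nontrivial linear relation. By Theorem 3.1, any such relation holds for the full series. It has the form
$$P\phi=0,\qquad P=\sum_{i,l}c_{il}(y_1)\,\lambda^i\nabla_1^l\ne0,\qquad c_{il}\in K_{k+1}[y_1].$$
To compute $P$, we need the coefficients of $w_{(l,J)}$ up to $\delta^R$ to be known on $\Gamma$. By $(**)$ they have polynomial degree on $\Gamma$. Lemma 4.1(b) and (7) provide them once $N$ exceeds a polynomial threshold. Linear algebra over $K_{k+1}(y_1)$ then gives $P$ at polynomial cost.

*Step 2: solve it.* Substitute $\nabla_1=\partial_{y_1}+\partial_{y_1}\log E$ and collect powers of $\lambda$. This gives
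$$P=\lambda^r(P_0+\delta P_1+\dots+\delta^rP_r),\qquad P_0\ne0,$$
where the $P_i\in A_k[\partial_{y_1}]$ have order at most $\chi_k$. The $c_{il}$ are known as polynomials. So Lemma 4.1(a) gives the Taylor series of the coefficients of the $P_i$ to any order. Writing $\phi=\sum\phi_j\delta^j$, we have
$$P_0\,\phi_j=-\sum_{i\ge1}P_i\,\phi_{j-i}.\tag8$$
The leading coefficient of $P_0$ is a nonzero element of the field $A_k$. It is the constant term of its own Taylor series, so $t=0$ is an ordinary point of (8).

Hence the Taylor series of $\phi_j$ is determined by the earlier $\phi_{j-i}$ and by its own first $\chi_k$ coefficients. Those initial values are given by (7) for all $j<N-\chi_k-|J|$. To obtain $T$ terms of every such $\phi_j$, it suffices to start the recursion with $T+\chi_k(N+|J|)$ terms. This uses no further precision in $\delta$. By $(**)$, a number $T$ polynomial in $N$ is enough for Lemma 4.1(b). ∎

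### 4.4 The algorithm

**Proposition 4.5.** *There is a polynomial quantity $\Lambda$ such that, if $U_k$ is known to precision $N>\Lambda$, then $U_{k+1}$ can be computed to precision $N-\Lambda$, at a cost polynomial in $N$.*

*Proof.* Compute $A_{k+1}$ by Lemma 4.1(c). Let $J$ be a multi-index in the parameters of $X_{k+1}$ with $\|J\|\le2\mu^2$, and put $g=f^{-u}\partial^Jf^u$. Lemma 4.4 makes $\langle g\rangle_k=w_{(0,J)}$ known on $\Gamma$ modulo $\delta^{N-\Lambda_0}$. Its coefficients do not involve $s_{k+1}$, since $x_{k+1}$ has been neither integrated nor differentiated. Expand them at the new critical point by Lemma 4.1(c), and apply (R3). This uses formula (1) in one variable, with $O(N+|J|)$ Taylor terms. It gives the generator $\langle g\rangle_{k+1}$ of $U_{k+1}$ modulo $\delta^{N-\Lambda_0}$.

Now run through the indices $J$ in increasing order, as in the FGLM algorithm [9]. We examine $J$ only if all its predecessors $J-e_i$ are essential. By Lemma 4.2, this finds all essential indices. It examines polynomially many indices, each with $\|J\|\le2\mu^2$. To decide whether $J$ is essential, reduce the list of essential generators found so far and test membership. We start each reduction from the original generators. By Section 4.2, the loss of precision is then polynomial and independent of $N$. A last reduction gives a reduced basis of $U_{k+1}$. ∎

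> **Algorithm 1** (Stationary phase series)
>
> **Input:** a program for $f$, a vector $\alpha$, and a precision $N$.
>
> **Output:** $A_n$, and the series $\langle1\rangle_n$ and $\nabla_j\langle1\rangle_n$ modulo $\delta^N$.
>
> 1. Start from $A_0=K_0$ and the reduced basis $\{1\}$ of $U_0$, with precision $N+1+n\Lambda$.
> 2. For $k=0,\dots,n-1$, compute $A_{k+1}$. Then, for each examined index $J$:
>    * find Taylor coefficients of $w_{(0,J)}\in U_k$ from polar parts (Lemma 4.3);
>    * continue this series to $\Gamma$ (Lemma 4.4);
>    * integrate over $x_{k+1}$, and update the reduced basis of $U_{k+1}$ (Proposition 4.5).
> 3. Read off the output from $U_n$ (Lemma 4.3).

It remains to pass from $K_0$ to $\Bbbk$.

**Lemma 4.6.** *Consider a computation with $T$ operations and zero tests in $K_0$, which starts from constants and the variables $s,x,z$, and whose outputs lie in $K_n$. A program in $(s,z)$ for these outputs can be found with $T$ operations in $\Bbbk$, using random integers of $O(T)$ bits.*

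*Proof.* Each intermediate result is a quotient of polynomials of degree at most $2^T$. Let $Q$ be the product of all nonzero numerators and denominators. At a point where $Q\neq0$, every zero test has the same outcome as in $K_0$. By the Schwartz–Zippel lemma [22], a random point with $O(T)$-bit coordinates has this property with probability at least $1-2^{-T}/100$. Run the computation at that point and record its arithmetic operations. Keep the random values for $x$, and leave $s$ and $z$ as inputs. The outputs are unchanged, since they do not depend on $x$. ∎

*Proof of Theorem 1.3.* By Proposition 4.5 and Lemma 4.3, Algorithm 1 is correct and uses $(\sigma\mu N)^{O(1)}$ operations in $K_0$. Apply Lemma 4.6. ∎

## 5 Bases and contiguity matrices

We now take $k=n$ and $\alpha=0$. The substitution $u=\lambda s$ embeds $\Bbbk(u,z)$ in $K_n((\delta))$. By (R1), the rule $[g]\mapsto\langle g\rangle$ defines a map $H\to A_n((\delta))$ which is linear over this embedding.

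Choose monomials $\beta_l=x^{a_l}$ forming a basis of $A_n$, by testing monomials in increasing order [9]. This has polynomial cost. The resulting set is closed under division, so $|a_l|<\chi$. By (R1), the series $\langle\beta_l\rangle$ form a $K_n[[\delta]]$-basis of $A_n[[\delta]]$. Hence the $[\beta_l]$ form a basis of $H$, as was shown in [19, Theorem 1.2]. The matrices we want are determined by
$$\langle f_i\beta\rangle=C_i(\lambda s,z)\,\langle\beta\rangle,\qquad\nabla_j\langle\beta\rangle=G_j(\lambda s,z)\,\langle\beta\rangle.\tag9$$

**Proposition 5.1.** *The entries of $C_i(\lambda s,z)$ and $G_j(\lambda s,z)$ are quotients of polynomials in $\lambda$ of degree at most $dn\mu\chi^2+1$.*

*Proof.* Put $b=dn\mu$, so that $b_i\le b$ by Lemma 2.3. Take $L$ from Lemma 3.3, and let $a\in\mathbb N^m$. Then $\langle f^a\rangle$ lies in $W(f^aL)$, and so does $\nabla_j\langle f^a\rangle$ by Proposition 3.4. Apply Proposition 3.5 a total of $|a|$ times. We obtain a nonzero polynomial $q_a$ of degree at most $b|a|$ such that
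$$q_a\langle f^a\rangle\in W(L),\qquad q_a\nabla_j\langle f^a\rangle\in W(L).$$
These series have orders at most $b|a|$ and $b|a|+1$. By (5), the same numbers bound the degrees of their coordinates in a reduced basis of $W(L)$.

The left sides of (9) involve only exponents with $|a|\le\chi$. By Cramer's rule, the numerators and denominators of the entries have degree at most $b(|a|+\sum_l|a_l|)+1\le b\chi^2+1$. ∎

*Proof of Theorems 1.2 and 1.1.* The series $\langle f^a\rangle$ and $\nabla_j\langle f^a\rangle$ are $f^a(x^*)$ times the output of Algorithm 1 for $\alpha=a$. Thus $(m+1)\chi$ runs of that algorithm give all series in (9), to a precision $N=O(dn\mu\chi^2)$. Solving (9) gives the expansions of $C_i(\lambda s,z)$ and $G_j(\lambda s,z)$ in $\delta$. By Proposition 5.1, Padé approximation recovers their entries as rational functions of $\lambda$.

We then set $\lambda=1$. This is allowed because each reduced denominator divides $Q(\lambda s,z)$ for a nonzero polynomial $Q$, and $Q(s,z)\ne0$ in $K_n$. We obtain $C_i(s,z)$ and $G_j(s,z)$ after $(\sigma\mu)^{O(1)}$ operations in $K_0$. Lemma 4.6 completes the proof of Theorem 1.2. Theorem 1.1 follows by Proposition 2.2. ∎

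**Remark 5.2.** The number $\mu$ need not be known in advance. It is used only as a bound for the $O(n^2)$ numbers $\chi_I$ in which $I$ is $\{1,\dots,k\}$ with at most one element removed. These can be computed first, by repeating Lemma 4.1(c) on $X_I$.

That computation needs no degree bound. Suppose that for a rational function $r(y_1)$ the Padé equations of degree $\ell$ have a nonzero solution modulo $t^{2\ell+2}$ at the generic point. Then the Wronskian of the functions $y_1^i$ and $y_1^ir$, $0\le i\le\ell$, vanishes identically. So $r$ has degree at most $\ell$, and we may simply increase $\ell$ until this happens. Likewise, the number $T$ in Lemma 4.6 is found by doubling.

## 6 Examples and applications

**Example 6.1 (The size of $\mu$).** Let $f$ consist of all $x_j$ and $1-x_j$, together with $\prod_j(1-x_j)-z\prod_jx_j$. Condition (A) holds, and $\sigma=O(n)$. In the coordinates $t_j=x_j/(1-x_j)$, the variety $X$ is the complement of $zt_1\cdots t_n=1$ in $(\mathbb C\setminus\{0,-1\})^n$. Inclusion–exclusion gives $\mu=\chi=n+1$. So the algorithm runs in time polynomial in $n$. Yet the last polynomial has $2^n$ terms, and making its coefficients general would raise $\chi$ to at least $n!$.

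In the other direction, $f=(x_1,x_2,1-x_1,x_2-x_1)$ has $\chi=1$ and $\mu=2$. The product of $r$ copies of this variety has $\chi=1$ and $\mu=2^r$.

### 6.1 Feynman integrals

Consider a Feynman graph with $n$ edges and squared masses $z_1,\dots,z_n$. Its Symanzik polynomials are $\mathcal U$ and $\mathcal F=\mathcal F_0+\mathcal U\sum_jz_jx_j$. The external invariants in $\mathcal F_0$ may be parameters or arbitrary elements of $\Bbbk$. For generic indices and dimension, the number of master integrals is the value of $e$ on the complement of $\mathcal U+\mathcal F=0$ in the torus [2, 16].

**Corollary 6.2.** *For any Feynman graph with generic masses, one can compute a basis of master integrals, their recurrences in the indices and the dimension, and their differential equations, with a number of operations polynomial in the size of the graph and the number of master integrals.*

*Proof.* Take $f=(x_1,\dots,x_n,\ \mathcal U,\ z_0\,\mathcal U+\mathcal F)$. Rescaling $x$ removes $z_0$. Integrating out the overall scale of $x$ turns $f^u\mathrm dx$ into a Beta function times the usual integrand in Feynman parameters. The indices are $u_j+1$, and the dimension is $-2(u_{n+1}+u_{n+2})$. Thus the $C_i$ and $G_j$ give the required equations.

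The complement of $z_0\,\mathcal U+\mathcal F=0$ differs from $X$ by the cone $\{\mathcal U=0,\ \mathcal F\ne0\}$, which has Euler characteristic zero. So $\chi$ is the number of master integrals. By the matrix tree theorem, $\mathcal U$ and $\mathcal F_0$ have programs of length polynomial in the size of the graph. Condition (B) holds with $g_0=\mathcal F_0$ and $g_1=\mathcal U$. Apply Theorem 1.1. ∎

For special masses, including zero, semicontinuity bounds $\mu$ by the number of master integrals for generic masses. By Theorem 1.2, the same cost bound then holds with that number.

### 6.2 Marginal likelihood integrals

Let $\Bbbk=\mathbb Q$, with no parameters $z$. Suppose that $f_{n+j}=1-x_j$ for $j\le n$, and that the remaining $f_i$ are positive on the open unit cube. We think of these as the probabilities in a statistical model. Given counts $v_i\in\mathbb N$ for $i>2n$, the *marginal likelihood* is the expected value of $g=\prod_{i>2n}f_i^{v_i}$ under a product of Beta distributions. We take their parameters $a_j,b_j$ to be positive rational numbers. Exact methods that expand $g$, such as [18], handle up to $\binom{n+d|v|}{n}$ terms.

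**Corollary 6.3.** *The marginal likelihood can be evaluated exactly with $(\sigma\chi|v|)^{O(1)}$ operations.*

*Proof.* Let $M(\lambda)$ be the expected value of $g$ for the parameters $\lambda a_j,\lambda b_j$. The expected value of a monomial $x^c$ is $\prod_j(\lambda a_j)_{c_j}/(\lambda a_j+\lambda b_j)_{c_j}$, in terms of rising factorials. So $M$ is a rational function of degree at most $nd|v|$. Its value $M(1)$ can be recovered from $2nd|v|+1$ terms of its expansion at $\lambda=\infty$.

Put $s^0=(a,b,0)$ and $x^0_j=a_j/(a_j+b_j)$. Then $x^0\in X$ is a nondegenerate critical point for $s^0$. By Laplace's method, the expansion of $M$ is $g(x^0)$ times the quotient of two series $\langle1\rangle$, evaluated at $(x^0,s^0)$. They belong to $\alpha=(-1,\dots,-1,v)$ and $\alpha=(-1,\dots,-1,0)$. Their coefficients are regular at this point by $(**)$.

Since (A) holds, Theorem 1.3 gives programs of the required length for these coefficients. The programs may divide by zero at $s^0$, so we approach $s^0$ along a random line $s^0+ts^1$. By Lemma 2.3 and $(**)$, each coefficient $\phi$ has degree $(\sigma\chi|v|)^{O(1)}$ on the likelihood curve over this line. Evaluate the programs at $t=1,2,\dots$, and interpolate the traces of $\phi\,\xi^i$ and $\xi^i$ as rational functions of $t$. This gives an expression $\phi=\sum r_i(t)\,\xi^i$. Finally, substitute the branch of the curve through $x^0$, found by Newton iteration, and take the constant term in $t$. ∎
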